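\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\Rset}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Err}{\operatorname{Err}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cC}{\mathcal C}
\newcommand{\IA}{\mathcal I_A(H)}
\newcommand{\tF}{\widetilde F}
\newcommand{\tG}{\widetilde G}
\newcommand{\tP}{\widetilde P}
\newcommand{\tN}{\widetilde{\mathcal N}}
\newcommand{\eps}{\varepsilon}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Hypothesis}[Theorem]{Hypothesis}
\numberwithin{equation}{section}

\title{Kolmogorov equations for signed measures:\\
Osgood coefficients and multiplicative noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

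\begin{document}
\maketitle

\begin{abstract}
We consider the Kolmogorov equation for signed measures associated with a semilinear stochastic equation in a separable Hilbert space. The noise has an additive and a multiplicative part, and both may be degenerate. We prove uniqueness when the coefficients satisfy Osgood's condition, and we deduce that the usual test functions form a core for the generator. If the linear part is quasi-dissipative, a one-sided condition on a Borel drift is enough. Osgood's condition is optimal, and well-posedness of the underlying equation cannot replace it: for every modulus of continuity that violates it, we construct a planar vector field with that modulus which has a unique flow and for which uniqueness of signed solutions fails.
\end{abstract}

\section{Introduction}

Let $H$ be a separable real Hilbert space with norm $|\cdot|$ and inner product $\langle\cdot,\cdot\rangle$. We write $C_b(H)$ for the bounded uniformly continuous functions on $H$, with the supremum norm $\|\cdot\|_0$, and $\mathcal M(H)$ for the finite \emph{signed} Borel measures. We set $\mu(\varphi)=\int_H\varphi\,d\mu$. The Hilbert--Schmidt operators on $H$ form the space $\mathcal L_2(H)$, with norm $\|\cdot\|_2$, and $\|\cdot\|_1$ is the trace norm.

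Let $W,W'$ be independent cylindrical Wiener processes on $H$. To the equation
\begin{equation}\label{e.sde}
 dX=\big(AX+F(X)\big)dt+Q^{1/2}dW+G(X)\,dW',\qquad X(0)=x,
\end{equation}
there corresponds the Kolmogorov operator
\[
 K_0\varphi=\tfrac12\Tr[QD^2\varphi]+\langle x,A^*D\varphi\rangle+\cN\varphi,
 \qquad
 \cN\varphi=\langle F,D\varphi\rangle+\tfrac12\Tr[GG^*D^2\varphi].
\]
By a \emph{modulus} we mean a continuous, concave, nondecreasing function $\omega:[0,\infty)\to[0,\infty)$ that vanishes only at $0$. It is an \emph{Osgood modulus} if $\int_0^1dr/\omega(r)=\infty$.

\begin{Hypothesis}\label{h.1}
\begin{itemize}
\item[(i)] $A$ generates a strongly continuous semigroup, with $\|e^{tA}\|\le c_Ae^{\gamma t}$ for some $c_A\ge1$, $\gamma\ge0$.
\item[(ii)] $Q$ is bounded, symmetric and nonnegative, and $Q_t=\int_0^te^{sA}Qe^{sA^*}ds$ is of trace class for all $t>0$.
\item[(iii)] $\omega$ is an Osgood modulus, and $G:H\to\mathcal L_2(H)$ satisfies
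\[ \|G(x)-G(y)\|_2^2\le|x-y|\,\omega(|x-y|),\qquad x,y\in H. \]
\item[(iv)] One of the following holds.
\begin{itemize}
\item[(a)] $F:H\to H$ and $|F(x)-F(y)|\le\omega(|x-y|)$ for all $x,y\in H$.
\item[(b)] $c_A=1$, and $F$ is a Borel map from a Borel set $D(F)\subset H$ to $H$ with
\[ \langle F(x)-F(y),x-y\rangle\le|x-y|\,\omega(|x-y|),\qquad x,y\in D(F). \]
\end{itemize}
\end{itemize}
\end{Hypothesis}

We use the test functions of Manca \cite{M1}. Let $R_t\varphi(x)=\int_H\varphi(e^{tA}x+y)N_{Q_t}(dy)$ be the Ornstein--Uhlenbeck semigroup, and let $e_h(x)=e^{i\langle x,h\rangle}$. Then $\IA$ is the linear span of the real and imaginary parts of
\[
 \varphi_{a,h}(x)=\int_0^aR_se_h(x)\,ds=\int_0^ae^{i\langle e^{sA}x,h\rangle-\frac12\langle Q_sh,h\rangle}ds,
 \qquad a>0,\ h\in D(A^*).
\]
Differentiation under the integral gives (see \cite[Section 4.1]{M1})
\begin{equation}\label{e.K0}
 K_0\varphi_{a,h}=R_ae_h-e_h+\cN\varphi_{a,h}.
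\end{equation}
Fix any $p>2$ and put $V=1+|F|+\|G\|_2^p$, with $V=+\infty$ where $F$ is not defined.

\begin{Definition}\label{d.1}{\em
A family $\{\mu_t\}_{t\ge0}\subset\mathcal M(H)$, Borel measurable in $t$, is a \emph{solution of the measure equation} with initial datum $\mu$ if $\int_0^T|\mu_t|(V)\,dt<\infty$ for all $T>0$ and
\begin{equation}\label{e.meas}
 \mu_t(\varphi)-\mu(\varphi)=\int_0^t\mu_s(K_0\varphi)\,ds,\qquad t\ge0,\ \varphi\in\IA.
\end{equation}}
\end{Definition}

For bounded $F$ and $G$ the integrability condition is just $\int_0^T\|\mu_t\|_{TV}dt<\infty$, as in \cite{M1}. Our main result is the following.

\begin{Theorem}\label{t.1}
Under Hypothesis \ref{h.1}, the measure equation has at most one solution for each $\mu\in\mathcal M(H)$.
\end{Theorem}

In case (a) we can identify the solution and describe the generator. As in \cite{M1}, the generator $(K,D(K))$ of a Markov semigroup $P_t$ on $C_b(H)$ is defined as follows: $\varphi\in D(K)$ if $(P_t\varphi-\varphi)/t$ converges boundedly and pointwise, as $t\to0^+$, to some $K\varphi\in C_b(H)$.

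\begin{Theorem}\label{t.2}
Assume Hypothesis \ref{h.1} with (a). Then \eqref{e.sde} has a unique mild solution, and its transition semigroup $P_t$ acts on $C_b(H)$.
\begin{itemize}
\item[(i)] If $F,G$ are bounded, or if $\int_H|x|^pd|\mu|<\infty$, then $\{P_t^*\mu\}_{t\ge0}$ is the unique solution of the measure equation.
\item[(ii)] If $F,G$ are bounded, then $K$ extends $(K_0,\IA)$, and $\IA$ is a core in the following sense. For every $\varphi\in D(K)$, every finite positive Borel measure $m$ and every $1\le q<\infty$ there are $\varphi_n\in\IA$ with $\varphi_n\to\varphi$ and $K_0\varphi_n\to K\varphi$ in $L^q(m)$.
\item[(iii)] If moreover $H=\Rset^d$ and $A=Q=0$, then $C_c^\infty(\Rset^d)$ is a core, in the supremum norm, for the generator of $P_t$ on $C_0(\Rset^d)$.
\end{itemize}
\end{Theorem}

One would like to assume only that the coefficients are continuous and that \eqref{e.sde} is well posed. The third result shows that this is impossible, and that no weaker modulus will do even when well-posedness is assumed in addition.

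\begin{Theorem}\label{t.3}
Let $\omega$ be any modulus with $\int_0^1dr/\omega(r)<\infty$. Let $H=\Rset^2$ and $A=Q=G=0$. There is a bounded field $F$, with $|F(x)-F(y)|\le\omega(|x-y|)$ for all $x,y$, such that
\begin{itemize}
\item[(i)] the equation $\dot x=F(x)$ has unique solutions, forward and backward in time, and generates a flow of homeomorphisms;
\item[(ii)] the measure equation has a nonzero solution with initial datum $0$ and with $\sup_{t\le T}\|\mu_t\|_{TV}<\infty$ for all $T$;
\item[(iii)] $\IA$ is not a core in the sense of Theorem \ref{t.2}(ii), nor a $\pi$-core in the sense of \cite{M1}.
\end{itemize}
\end{Theorem}

For instance, $F$ can be H\"older continuous of every order less than $1$. The condition on $G$ is optimal too, by a classical example (Remark \ref{r.G}).

We now compare these results with earlier work. Theorem \ref{t.1} was proved by Manca \cite[Theorem 1.5]{M1} for $G=0$ and $F$ Lipschitz; the proof there also uses that $F$ is bounded. In \cite{M2} he treated unbounded Lipschitz drifts and reaction--diffusion operators, again with additive noise. Bogachev, Da Prato and R\"ockner \cite{BDR} proved uniqueness of \emph{probability} solutions for additive noise, when the noise is nondegenerate or the drift is $m$-dissipative up to a linear term. Degenerate nonconstant diffusion coefficients are allowed in \cite{BDRS}, still for probability solutions. Uniqueness in that class leads to the Markov core operators of \cite{GNR}, whereas density of the graph requires signed measures.

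As far as we know, Theorems \ref{t.1} and \ref{t.2} are new already for degenerate Lipschitz $G$. Even in $\Rset^d$, the classical core theorem \cite[Theorem 8.2.5]{EK} asks for a Lipschitz drift and for bounded second derivatives of $GG^*$.

For signed solutions of the continuity equation in $\Rset^d$, Ambrosio and Bernard \cite{AB} proved uniqueness for bounded, possibly time-dependent fields under a \emph{two-sided} Osgood bound on $\langle F(x)-F(y),x-y\rangle$. For autonomous fields and concave moduli, case (b) shows that the upper bound suffices. A one-sided Lipschitz condition was known to suffice on the line \cite{BJ}. Ambrosio and Bernard asked whether a flow of homeomorphisms is enough. Bonicatto and Gusev \cite{BG} gave discontinuous counterexamples and raised the question for continuous fields. They also showed that the answer is positive for continuous autonomous fields on $\Rset$. Theorem \ref{t.3} answers their question negatively, in the lowest possible dimension. It differs from the sharpness result of Colombo and Kumar \cite{CK}, where the trajectories themselves are not unique.

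The difficulty in Theorem \ref{t.1} is that $P_t\varphi$ is in general at best Lipschitz, while \eqref{e.meas} needs two derivatives. Mollifying $G$ gives bounds that depend on the dimension. We regularize the test function instead, once at each dyadic time scale, and we show that the errors are summable with constants that involve no second derivative of the coefficients (Proposition \ref{p.stab}).

Several ingredients are borrowed. The regularization is a form of those of Lasry--Lions and Ilmanen \cite{LL,Ber}, and the dyadic summation is modelled on the sewing lemma \cite{Gub}. Transport distances between the positive and negative parts of a solution were used by Seis \cite{Seis}, and optimal matchings by Colombo and Sorella \cite{CS}. The counterexample is built on a curve that follows the field alternately forward and backward, the mechanism identified in \cite{AB,BG}.

We do not treat time-dependent coefficients, multiplicative noise that is not Hilbert--Schmidt, or the endpoint $p=2$ for unbounded $G$. In Theorem \ref{t.2}(ii) the approximating sequence depends on $m$; we do not claim the sequential $\pi$-core property of \cite{M1}.

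Section 2 collects the approximation results. Theorems \ref{t.1}, \ref{t.2} and \ref{t.3} are proved in Sections 3, 4 and 5. The last of these can be read independently.

\section{Notations and preliminary results}

In Sections 2--4 we assume $\omega(r)\ge r$. This is no restriction, since $\omega(r)+r$ is again an Osgood modulus. The function
\[ L(r)=\omega(r)/r \]
is then nonincreasing and at least $1$. The letter $C$ denotes constants that depend only on $c_A,\gamma,\omega,p$ and $\|G(0)\|_2$. For a random vector $\xi$ we put $\|\xi\|_\Omega=(\EE|\xi|^2)^{1/2}$. We use the equivalent norm
\[
 |z|_*=\sup_{t\ge0}e^{-\gamma t}|e^{tA}z|,\qquad\text{for which}\quad
 |z|\le|z|_*\le c_A|z|,\quad|e^{tA}z|_*\le e^{\gamma t}|z|_*.
\]
$C_b^2(H)$ is the space of bounded functions with bounded continuous Fr\'echet derivatives of order $1$ and $2$.

Fix an orthonormal basis of $H$ contained in $D(A^*)$, and let $\Pi_n$ be the projection onto the span of its first $n$ vectors. A map is \emph{smooth cylindrical} if it has the form $g\circ\Pi_n$, with $g$ and all its derivatives bounded. Let $f$ be bounded and Lipschitz, with values in a Hilbert space. Its \emph{cylindrical regularizations} are the maps $x\mapsto\int f(\Pi_nx+y)\varrho_n(y)dy$, where $\varrho_n$ is a smooth probability density on $\Pi_nH$ supported in the ball of radius $1/n$. They are smooth cylindrical and converge pointwise to $f$. They inherit the supremum bound and every nondecreasing modulus of continuity of $f$.

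\subsection{Approximation of the coefficients}

\begin{Lemma}\label{l.coef}
Let $0<\rho\le1$ and $L=L(\rho)$.
\begin{itemize}
\item[(i)] There is a $\sqrt L$-Lipschitz map $G_\rho$ with $\sup\|G-G_\rho\|_2\le2\rho\sqrt L$. In case (a) there is an $L$-Lipschitz map $F_\rho$ with $\sup|F-F_\rho|\le2\rho L$.
\item[(ii)] Let $m$ be a positive measure with $m(V)\le1$. There is a smooth cylindrical $\sqrt L$-Lipschitz map $\tG$ such that $\sup\|\tG\|_2\le\rho^{-1/(p-2)}$, $\|\tG(0)\|_2\le C$ and
\begin{gather}
 \|\tG(x)-\tG(y)\|_2^2\le25|x-y|\,\omega(|x-y|),\label{e.Gmod}\\
 m\big(\|GG^*-\tG\tG^*\|_1\big)\le C\rho\sqrt L.\label{e.Gerr}
\end{gather}
In case (a) there is a smooth cylindrical $L$-Lipschitz map $\tF$ with $m(|F-\tF|)\le3\rho L$.
\end{itemize}
\end{Lemma}

\begin{proof}
(i) Let $S$ be a maximal subset of $H$ whose points are at mutual distance at least $\rho$. Since $\omega(r)\le Lr$ for $r\ge\rho$, the map $G|_S$ is $\sqrt L$-Lipschitz, and in case (a) $F|_S$ is $L$-Lipschitz. By Kirszbraun's theorem they extend to $H$ with the same constants. The error bounds follow because every point lies within $\rho$ of $S$.

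(ii) The map $G_\rho$ satisfies \eqref{e.Gmod}. For $|x-y|\le\rho$ this follows from $L\le L(|x-y|)$. For $|x-y|\ge\rho$ it follows from (i), since $\rho\sqrt L=\sqrt{\rho\,\omega(\rho)}$.

Let $B=\rho^{-1/(p-2)}\ge1$, and let $G'$ be $G_\rho$ followed by the nearest point projection onto the ball of radius $B$ of $\mathcal L_2(H)$. This projection is $1$-Lipschitz, so
\[
 \|G'\|_2\le\|G\|_2+C,\qquad\|G-G'\|_2\le(\|G\|_2-B)^++2\rho\sqrt L.
\]
Hence
\[
 \|GG^*-G'G'^*\|_1\le(\|G\|_2+\|G'\|_2)\|G-G'\|_2\le C\,V\,\big(B^{2-p}+\rho\sqrt L\big),
\]
and $B^{2-p}=\rho$. By dominated convergence, a cylindrical regularization of $G'$ of large index has all the required properties. For $\tF$, project $F_\rho$ onto a ball so large that the $L^1(m)$ error is less than $\rho L/2$, and regularize in the same way.
\end{proof}

Osgood's condition will be used in the following discrete form.

\begin{Lemma}\label{l.osg}
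Given $C_0\ge1$ and $T,\eps>0$, there is $\delta>0$ with the following property. Suppose that $d:[0,T]\to[0,\infty)$ satisfies $d(0)\le\delta$ and
\[
 d(t')\le C_0\big(d(t)+r\big)\qquad\text{whenever }\ \delta\le r\le1,\quad0\le t'-t\le1/L(r^3).
\]
Then $d\le\eps$ on $[0,T]$.
\end{Lemma}

\begin{proof}
Put $r_j=(2C_0)^{-j}$ and $\tau_j=1/L(r_j^3)$. As $L$ is nonincreasing, the integral of $1/\omega$ over $[r_{j+1}^3,r_j^3]$ is at most $3\tau_j\log(2C_0)$. Thus $\sum\tau_j=\infty$. Choose $i$ with $r_i\le\eps$, then $k$ with $\tau_{i+1}+\dots+\tau_k\ge T$, and set $\delta=r_k$. If $1\le j\le k$ and $d(t)\le r_j$, then $d\le r_{j-1}$ on $[t,t+\tau_j]\cap[0,T]$. Apply this for $j=k,k-1,\dots,i+1$.
\end{proof}

\subsection{Regularization of test functions}

Let $\cC(\ell,M)$ be the set of bounded functions $\varphi$ such that, for all $x,z\in H$,
\begin{equation}\label{e.class}
 |\varphi(x+z)-\varphi(x)|\le\ell|z|_*,\qquad|\varphi(x+z)+\varphi(x-z)-2\varphi(x)|\le q(z),
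\end{equation}
where $q$ is some continuous quadratic form with $0\le q\le M|\cdot|_*^2$. The form may depend on $\varphi$. This freedom allows us to treat $c_A>1$, when $|\cdot|_*$ need not be a Hilbert norm.

The second condition says that $\varphi+q/2$ is convex and $\varphi-q/2$ is concave. It is a standard consequence (see \cite{LL,Ber}) that $\varphi$ is differentiable, that $D\varphi$ is $c_A^2M$-Lipschitz, and that
\begin{equation}\label{e.taylor}
 |\varphi(x+z)-\varphi(x)-\langle D\varphi(x),z\rangle|\le\tfrac12q(z).
\end{equation}
Also $|D\varphi|\le c_A\ell$. The next lemma is an approximate converse of \eqref{e.taylor}. It is essential that $\ell$ and $q$ are preserved exactly.

\begin{Lemma}\label{l.ins}
Let $\psi$ be bounded and $\ell$-Lipschitz for $|\cdot|_*$, and let $q\ge0$ be a continuous quadratic form. Suppose that for each $x$ there is $v_x\in H$ with
\[ |\psi(x+z)-\psi(x)-\langle v_x,z\rangle|\le\tfrac12q(z)+\eps,\qquad z\in H. \]
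Then there is a function $\varphi$ satisfying \eqref{e.class} and $\|\varphi-\psi\|_0\le\eps$.
\end{Lemma}

\begin{proof}
Call $u$ \emph{$q$-concave} if $u-q/2$ is concave, and \emph{$q$-convex} if $u+q/2$ is convex. Let $\bar\psi$ be the infimum of the $q$-concave majorants of $\psi$. Let $\varphi$ be the supremum of the $q$-convex minorants of $\bar\psi$. Then $\bar\psi$ is $q$-concave and $\varphi$ is $q$-convex. The functions
\[ \psi_x^\pm(y)=\psi(x)+\langle v_x,y-x\rangle\pm\big(\tfrac12q(y-x)+\eps\big) \]
are a $q$-concave majorant and a $q$-convex minorant of $\psi$. Evaluating them at $y=x$ gives $\psi-\eps\le\varphi\le\bar\psi\le\psi+\eps$.

Both envelope operations are monotone and commute with translations and with the addition of constants. So the inequality $\psi(\cdot+z)\le\psi+\ell|z|_*$ passes to $\varphi$. Finally, for fixed $z$ the function
\[ g=\tfrac12\big(\varphi(\cdot+z)+\varphi(\cdot-z)-q(z)\big) \]
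is $q$-convex, and $g\le\bar\psi$ because $\varphi\le\bar\psi$ and $\bar\psi$ is $q$-concave. Hence $g\le\varphi$. This is the upper bound on the second differences in \eqref{e.class}; the lower bound is the $q$-convexity of $\varphi$.
\end{proof}

\subsection{Equations with smooth coefficients}\label{s.smooth}

Let $L,B\ge1$. Let $\tF$ and $\tG$ be smooth cylindrical, with Lipschitz constants at most $L$ and $\sqrt L$, and with $\|\tG\|_2\le B$. We denote by $X_t^x$ the mild solution of \eqref{e.sde} with these coefficients, by $\tP_t$ its transition semigroup, and by $\tN$ the corresponding operator $\cN$. Let $Y_t^x$ be the solution with coefficients $\tF$ and $0$. It depends on $W$ only. It\^o's isometry and Gronwall's lemma give
\begin{equation}\label{e.gron}
 \|X_t^y-X_t^x\|_\Omega\le C|y-x|,\qquad\|X_t^x-Y_t^x\|_\Omega\le CB\sqrt t,\qquad t\le1/L.
\end{equation}

We also use the standard differentiability of $X_t^x$ in $x$ (see \cite[Chapter 9]{DPZ}; the additive noise drops out of the equations for the derivatives). The first and second derivatives $\eta_t^z$ and $\zeta_t^z$ in a direction $z$ are mean square continuous in $(t,x)$, and for $t\le1/L$
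\[ \|\eta_t^z\|_\Omega\le C|z|,\qquad\|\zeta_t^z\|_\Omega\le\widetilde C\sqrt t\,|z|^2. \]
Here and below $\widetilde C$ denotes constants that may depend on $\tF$ and $\tG$. If $\varphi$ is smooth cylindrical, then $\tP_t\varphi\in C_b^2(H)$ and
\[
 \langle D^2\tP_t\varphi(x)z,z\rangle=\EE\langle D^2\varphi(X_t^x)\eta_t^z,\eta_t^z\rangle+\EE\langle D\varphi(X_t^x),\zeta_t^z\rangle.
\]
In particular, for $t\le1/L$,
\begin{equation}\label{e.der}
 \|D\tP_t\varphi\|_0\le C\|D\varphi\|_0,\qquad\|D^2\tP_t\varphi\|_0\le C\|D^2\varphi\|_0+\widetilde C\sqrt t\,\|D\varphi\|_0.
\end{equation}
Moreover, the functions $R_s\tP_t\varphi$ are bounded in $C_b^2(H)$ for bounded $s,t$. Their values, and their first and second derivatives in fixed directions, are jointly continuous in $(s,t,x)$.

\section{Proof of Theorem \ref{t.1}}

We first reduce the problem to a solution dominated by a single measure and derive a Duhamel formula for it. Then we prove the stability estimate, and we apply it to the two cases of Hypothesis \ref{h.1}(iv).

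\subsection{Reduction to a dominated solution}

Let $\sigma_t$ be the difference of two solutions with the same initial datum. Fix $T>0$ and put
\[ \nu_t=\int_0^t\sigma_s\,ds,\qquad m=\int_0^T|\sigma_s|\,ds. \]
After multiplying $\sigma$ by a constant, we have
\begin{equation}\label{e.dom}
 |\nu_t|\le m\quad(t\le T),\qquad m(V)\le1,\qquad\lim_{s\to t}|\nu_s-\nu_t|(V)=0.
\end{equation}
By \eqref{e.meas}, $\sigma_t(\varphi)=\nu_t(K_0\varphi)$ for all $t$ and all $\varphi\in\IA$. Integrating in $t$, we see that $\nu$ solves \eqref{e.meas} with initial datum $0$. Constants belong to $\IA$, so $\nu_t(H)=0$.

It is enough to prove that $\nu_t=0$ for $t\le T$. Indeed, $\sigma_t$ then annihilates $\IA$. Since $\varphi_{a,h}/a\to e_h$ boundedly as $a\to0$, its Fourier transform vanishes on the dense set $D(A^*)$, and so $\sigma_t=0$. In the rest of this section all times lie in $[0,T]$.

\subsection{A Duhamel formula}

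Let $\tF,\tG,L,B$ be as in Section \ref{s.smooth}.

\begin{Lemma}\label{l.mild}
For $\varphi\in C_b^2(H)$ we have
\begin{align}
 \nu_{t+s}(\varphi)&=\nu_t(R_s\varphi)+\int_0^s\nu_{t+r}(\cN R_{s-r}\varphi)\,dr,\label{e.mild1}\\
 \tP_s\varphi&=R_s\varphi+\int_0^s\tP_r\tN R_{s-r}\varphi\,dr.\label{e.mild2}
\end{align}
\end{Lemma}

\begin{proof}
First let $\varphi=e_h$ with $h\in D(A^*)$. By \eqref{e.dom}, the functions $f(t,a)=\nu_t(R_ae_h)$ and $g(t,a)=\nu_t(\cN R_ae_h)$ are continuous. By \eqref{e.K0} and \eqref{e.meas},
\[
 \int_0^af(t,b)\,db=\int_0^t\Big(f(r,a)-f(r,0)+\int_0^ag(r,b)\,db\Big)dr.
\]
Applying $\partial_t\partial_a$ gives $\partial_tf-\partial_af=g$ in the sense of distributions. As $f$ and $g$ are continuous, we may integrate along the segment $r\mapsto(t+r,s-r)$, and we get \eqref{e.mild1}. Formula \eqref{e.mild2} is It\^o's formula for $r\mapsto R_{s-r}e_h(X_r^x)$. It applies because $\langle e^{(s-r)A}X_r^x,h\rangle$ is an It\^o process in $r$.

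Both identities are stable under limits that are bounded in $C_b^2(H)$ and in which the values and the first and second directional derivatives converge pointwise. This follows from dominated convergence, since $|\cN\psi|\le C\,V\|\psi\|_{C_b^2}$. Any $\varphi\in C_b^2(H)$ is reached from trigonometric polynomials on the spaces $\Pi_nH$ by finitely many such limits. Namely, replace $\varphi$ by $\varphi\circ\Pi_n$, cut off in $\Pi_nH$, extend periodically with a large period, and take Fej\'er means.
\end{proof}

\begin{Lemma}\label{l.duh}
If $\varphi$ is smooth cylindrical, then
\[
 \nu_{t+s}(\varphi)-\nu_t(\tP_s\varphi)=\int_0^s\nu_{t+r}\big((\cN-\tN)\tP_{s-r}\varphi\big)\,dr.
\]
\end{Lemma}

\begin{proof}
The function $\Theta(r)=\nu_{t+r}(\tP_{s-r}\varphi)$ is continuous. Apply Lemma \ref{l.mild} to $u=\tP_{s-r-\eps}\varphi$:
\begin{align*}
 \Theta(r+\eps)-\Theta(r)&=\nu_{t+r+\eps}(u)-\nu_{t+r}(\tP_\eps u)\\
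 &=\int_0^\eps\Big(\nu_{t+r+b}(\cN R_{\eps-b}u)-\nu_{t+r}(\tP_b\tN R_{\eps-b}u)\Big)db.
\end{align*}
We use \eqref{e.dom}, the joint continuity stated in Section \ref{s.smooth}, and the mean square continuity of $X^x$. They show that the integrand converges to $\nu_{t+r}((\cN-\tN)\tP_{s-r}\varphi)$ as $\eps\to0$, uniformly in $b\le\eps$. This is therefore the right derivative of $\Theta$. It is continuous in $r$, and the formula follows.
\end{proof}

\subsection{The stability estimate}

The semigroup $\tP_s$ does not preserve the classes $\cC(\ell,M)$ with constants that we can control. The next lemma shows that it does so up to an error of order $s^2$ as $s\to0$.

\begin{Lemma}\label{l.step}
Let $\ell,M\ge1$, $\eta>0$, $0<sL\le\theta\le1$ and $\varphi\in\cC(\ell,M)$. There is
\[ \varphi'\in\cC\big((1+C\sqrt\theta)\ell,\ (1+C\sqrt\theta)M+\eta\big) \]
such that
\[ \|\tP_s\varphi-\varphi'\|_0\le C\ell^2\,\theta\,\min(1,M^2B^2\theta)/\eta. \]
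\end{Lemma}

\begin{proof}
Note that $s\le\theta$. Put $\psi=\tP_s\varphi$ and write
\[ X_s^{x+z}-X_s^x=e^{sA}z+I_1+I_2, \]
where
\begin{align*}
 I_1&=\int_0^se^{(s-r)A}\big(\tF(X_r^{x+z})-\tF(X_r^x)\big)dr,\\
 I_2&=\int_0^se^{(s-r)A}\big(\tG(X_r^{x+z})-\tG(X_r^x)\big)dW'_r.
\end{align*}
By \eqref{e.gron}, $\|I_1\|_\Omega\le C\theta|z|$ and $\|I_2\|_\Omega\le C\sqrt\theta|z|$. Hence $\psi$ is $(1+C\sqrt\theta)\ell$-Lipschitz for $|\cdot|_*$. If $q$ is the form attached to $\varphi$, the Cauchy--Schwarz inequality gives
\[ \EE\,q(X_s^{x+z}-X_s^x)\le q(e^{sA}z)+CM\sqrt\theta\,|z|^2. \]
Set $v_x=e^{sA^*}\EE D\varphi(X_s^x)$. By \eqref{e.taylor},
\begin{multline}\label{e.exp}
 |\psi(x+z)-\psi(x)-\langle v_x,z\rangle|\\
 \le\tfrac12q(e^{sA}z)+CM\sqrt\theta|z|^2+\big|\EE\langle D\varphi(X_s^x),I_1+I_2\rangle\big|.
\end{multline}

The contribution of $I_1$ to the last term is at most $C\ell\theta|z|$. For $I_2$ we use a cancellation. The process $W'$ is still a Wiener process when the whole path of $W$ is added to the initial $\sigma$-algebra, so $\EE[I_2\,|\,W]=0$. Since $Y_s^x$ depends only on $W$, \eqref{e.gron} yields
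\begin{align*}
 |\EE\langle D\varphi(X_s^x),I_2\rangle|&=|\EE\langle D\varphi(X_s^x)-D\varphi(Y_s^x),I_2\rangle|\\
 &\le C\min(\ell,MB\sqrt\theta)\sqrt\theta\,|z|.
\end{align*}
So the last term of \eqref{e.exp} is at most $\kappa|z|$, where $\kappa=C\ell\sqrt\theta\min(1,MB\sqrt\theta)$. Now use $\kappa|z|\le\eta|z|^2/2+\kappa^2/(2\eta)$, and apply Lemma \ref{l.ins} with $\eps=\kappa^2/(2\eta)$ and the form
\[ q'(z)=q(e^{sA}z)+(CM\sqrt\theta+\eta)|z|^2. \]
It satisfies $q'(z)\le(Me^{2\gamma s}+CM\sqrt\theta+\eta)|z|_*^2$, which completes the proof.
\end{proof}

For a bounded continuous function $\varphi$ we put
\[ \Err(s,\varphi)=\sup_{0\le t\le T-s}|\nu_{t+s}(\varphi)-\nu_t(\tP_s\varphi)|. \]
This is a seminorm in $\varphi$. It is bounded by $2\|\varphi\|_0$, and
\begin{equation}\label{e.double}
 \Err(2s,\varphi)\le\Err(s,\varphi)+\Err(s,\tP_s\varphi).
\end{equation}
We also put
\[ \eps_F=m(|F-\tF|),\qquad\eps_G=m\big(\|GG^*-\tG\tG^*\|_1\big). \]

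\begin{Proposition}\label{p.stab}
Let $\varphi$ be bounded and $1$-Lipschitz. For all $0<\tau\le\min(T,1/L)$ and $M\ge1$,
\[
 \Err(\tau,\varphi)\le C\Big(\tau\eps_F+\tau M\eps_G+\frac{\log^3(2MB)}{M}\Big).
\]
\end{Proposition}

\begin{proof}
Let $C_1$ be the constant of Lemma \ref{l.step}. Put $s_n=2^{-n}\tau$, $\ell_0=1$, $M_0=M$ and
\[
 \ell_n=(1+C_12^{-n/2})\ell_{n-1},\qquad M_n=(1+C_12^{-n/2})M_{n-1}+M/n^2.
\]
These sequences increase, and $\ell_n\le C$, $M_n\le CM$. Define
\[ \Delta_n=\sup\{\Err(s_n,\psi):\psi\in\cC(\ell_n,M_n)\}. \]

{\em Step 1: small times.} Let $\psi\in\cC(\ell_n,M_n)$. Its cylindrical regularizations have gradient bounded by $C$ and Hessian bounded by $CM$. Apply Lemma \ref{l.duh} and \eqref{e.der} to them, and pass to the limit by dominated convergence. We get
\[ \Delta_n\le s_n\big(C\eps_F+(CM+\widetilde C\sqrt{s_n})\eps_G\big). \]
Therefore
\begin{equation}\label{e.bottom}
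 \limsup_{n\to\infty}2^n\Delta_n\le C\tau(\eps_F+M\eps_G),
\end{equation}
and the constant $\widetilde C$ has disappeared.

{\em Step 2: doubling the time.} Let $\psi\in\cC(\ell_{n-1},M_{n-1})$. Lemma \ref{l.step}, with $s=s_n$, $\theta=2^{-n}$ and $\eta=M/n^2$, gives $\psi'\in\cC(\ell_n,M_n)$ close to $\tP_{s_n}\psi$. By \eqref{e.double},
\[
 \Delta_{n-1}\le2\Delta_n+C\,2^{-n}\,\frac{n^2}{M}\,\min(1,M^2B^22^{-n}).
\]
Multiply by $2^{n-1}$ and sum over $n$. Since $\sum_nn^2\min(1,M^2B^22^{-n})\le C\log^3(2MB)$, \eqref{e.bottom} shows that $\Delta_0$ satisfies the stated bound.

{\em Step 3: Lipschitz functions.} We have $|\varphi(x+z)-\varphi(x)|\le M|z|^2/2+1/(2M)$. By Lemma \ref{l.ins} with $v_x=0$, the function $\varphi$ is within $1/(2M)$ of $\cC(1,M)$. Hence $\Err(\tau,\varphi)\le\Delta_0+1/M$.
\end{proof}

\subsection{Conclusion in case (a)}

Let $c(x,y)=\min(|x-y|,1)$ and
\begin{equation}\label{e.d}
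 d(t)=\sup\{\nu_t(\varphi):|\varphi(x)-\varphi(y)|\le c(x,y)\text{ for all }x,y\}.
\end{equation}
Since $\nu_t(H)=0$, we may restrict the supremum to $\|\varphi\|_0\le1$. So $d$ is finite and continuous, and $d(0)=0$. We have to show that $d\equiv0$.

Let $0<r\le1$. Take $\tF,\tG$ from Lemma \ref{l.coef}(ii) with $\rho=r^3$, so that $L=L(r^3)$ and $B=r^{-3/(p-2)}$. Take $M=r^{-2}$. For $\tau\le1/L$ we have
\[
 \tau\eps_F\le3r^3,\qquad\tau M\eps_G\le Cr,\qquad M^{-1}\log^3(2MB)\le Cr.
\]
If $\varphi$ is admissible in \eqref{e.d}, then $|\tP_\tau\varphi(x)-\tP_\tau\varphi(y)|\le C\,c(x,y)$ by \eqref{e.gron}. Hence $\nu_t(\tP_\tau\varphi)\le Cd(t)$, and Proposition \ref{p.stab} gives
\[ d(t+\tau)\le C\big(d(t)+r\big),\qquad0\le\tau\le1/L(r^3). \]
By Lemma \ref{l.osg}, $d\equiv0$.

\subsection{Conclusion in case (b)}

We keep the function $d$ of \eqref{e.d}. Fix any smooth cylindrical $\tF$. By Osgood's condition there is a sequence $\rho\to0$ along which $L(\rho)\le\rho^{-1/4}$. For such $\rho$ take $\tG$ from Lemma \ref{l.coef}(ii), and put
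\[ L=\rho^{-1/4},\qquad\tau=1/L,\qquad M=\rho^{-1/2},\qquad B=\rho^{-1/(p-2)}. \]
For small $\rho$ the map $\tF$ is $L$-Lipschitz. Since $\eps_G\le C\rho^{7/8}$, Proposition \ref{p.stab} gives
\begin{equation}\label{e.errb}
 \Err(\tau,\varphi)\le\tau\big(C\eps_F+o(1)\big)\qquad(\rho\to0),
\end{equation}
uniformly over the functions admissible in \eqref{e.d}.

{\em Step 1: two trajectories.} Put $\beta(x,y)=\langle\tF(x)-\tF(y),x-y\rangle/|x-y|$, with $\beta(x,x)=0$. This function is bounded. It is also Lipschitz, with constant $3\operatorname{Lip}\tF$ for the distance $|x-x'|+|y-y'|$. To see this, use $|z/|z|-z'/|z'||\le2|z-z'|/|z'|$ and $|\tF(x')-\tF(y')|\le\operatorname{Lip}\tF\,|x'-y'|$. For $x,y\in D(F)$ we have
\[ \beta(x,y)\le\omega(|x-y|)+|F-\tF|(x)+|F-\tF|(y). \]

Let $Z_s=X_s^x-X_s^y$. Since $c_A=1$, we have $\langle Az,z\rangle\le\gamma|z|^2$ on $D(A)$. For large $k$ the process $k(k-A)^{-1}Z_s$ is a strong solution of its equation. Apply It\^o's formula to it, with the function $(\delta+|z|^2)^{1/2}$. Let $k\to\infty$ and then $\delta\to0$. Using \eqref{e.Gmod} and $r\le\omega(r)$, we obtain
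\[
 \EE|Z_\tau|\le|x-y|+\int_0^\tau\EE\big[\beta(X_s^x,X_s^y)+C\omega(|Z_s|)\big]ds.
\]
By concavity and \eqref{e.gron}, $\EE\,\omega(|Z_s|)\le C\omega(|x-y|)$. Set
\[ g_\rho(x)=\sup_{s\le\tau}\EE\,c(X_s^x,x). \]
Then $\EE\beta(X_s^x,X_s^y)\le\beta(x,y)+C_{\tF}\big(g_\rho(x)+g_\rho(y)\big)$, where $C_{\tF}$ depends only on $\tF$. Hence, for $x,y\in D(F)$,
\begin{equation}\label{e.couple}
 \EE\,c(X_\tau^x,X_\tau^y)\le c(x,y)+\tau\big[C\omega(c(x,y))+k_\rho(x)+k_\rho(y)\big],
\end{equation}
where $k_\rho=|F-\tF|+C_{\tF}\,g_\rho$. We have proved this for $|x-y|<1$, and it is trivial otherwise.

The bound $\|\tG(x)\|_2\le C(1+|x|)$ is uniform in $\rho$, and $\tF$ is fixed. The mild formulation therefore shows that $g_\rho(x)\to0$ for every $x$ as $\rho\to0$. So $m(k_\rho)=\eps_F+o(1)$.

{\em Step 2: an optimal plan.} The measures $\nu_t^+$ and $\nu_t^-$ have the same mass, at most $1$. They are concentrated on $D(F)$, and their sum is at most $m$. By Kantorovich duality \cite[Theorem 5.10]{Vil} they have a coupling $\pi$ with $\int c\,d\pi=d(t)$. For admissible $\varphi$, \eqref{e.couple} and Jensen's inequality give
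\[
 \nu_t(\tP_\tau\varphi)\le\int\EE\,c(X_\tau^x,X_\tau^y)\,d\pi(x,y)\le d(t)+\tau\big[C\omega(d(t))+\eps_F+o(1)\big].
\]
With \eqref{e.errb} this yields, uniformly in $t$,
\[ d(t+\tau)\le d(t)+\tau\big[C\omega(d(t))+C\eps_F+o(1)\big]. \]
Sum over consecutive steps and let $\rho\to0$. As $d$ is continuous,
\[ d(t)\le C\int_0^t\omega(d(s))\,ds+CT\eps_F. \]
The constant $C$ does not depend on $\tF$, and smooth cylindrical maps are dense in $L^1(m;H)$. So the last term can be dropped, and Osgood's lemma gives $d\equiv0$. Theorem \ref{t.1} is proved. \qed

\section{Proof of Theorem \ref{t.2}}

\subsection{The transition semigroup}

Take $F_\rho,G_\rho$ from Lemma \ref{l.coef}(i), and put $F_0=F$, $G_0=G$. For $0\le\rho,\rho'\le r\le1$ we have
\begin{align*}
 |F_\rho(x)-F_{\rho'}(y)|&\le5L(r)\,(|x-y|+r),\\
 \|G_\rho(x)-G_{\rho'}(y)\|_2&\le5\sqrt{L(r)}\,(|x-y|+r).
\end{align*}
Let $X,X'$ be mild solutions for the indices $\rho,\rho'$, and let $d(t)=\|X_t-X'_t\|_\Omega$. By It\^o's isometry and Gronwall's lemma, $d(t')\le C(d(t)+r)$ for $0\le t'-t\le1/L(r)$. Since $L(r)\le L(r^3)$, Lemma \ref{l.osg} applies.

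It shows that the solutions for $\rho>0$ converge in mean square as $\rho\to0$, uniformly in $x$ and locally uniformly in $t$. By the two inequalities above, the limit $X(t,x)$ is a mild solution of \eqref{e.sde}. The same lemma gives uniqueness, and uniform continuity of $x\mapsto X(t,x)$ in mean square. So $P_t$ acts on $C_b(H)$, and the semigroup law passes to the limit. The coefficients have linear growth, whence $\sup_{t\le T}\EE|X(t,x)|^p\le C_T(1+|x|^p)$.

For $h\in D(A^*)$, $\langle X(t,x),h\rangle$ is an It\^o process. Apply It\^o's formula to the function $R_se_h$, which is a multiple of $e_{e^{sA^*}h}$, and integrate over $s\in[0,a]$. This gives
\begin{equation}\label{e.dyn}
 P_t\varphi-\varphi=\int_0^tP_sK_0\varphi\,ds,\qquad\varphi\in\IA.
\end{equation}
Under either assumption in (i), $\int_0^T|\mu|(P_tV)\,dt<\infty$. Integrating \eqref{e.dyn} against $\mu$ shows that $P_t^*\mu$ is a solution. It is the only one by Theorem \ref{t.1}.

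\subsection{The core property}

Let $F,G$ be bounded. Then $K_0\varphi\in C_b(H)$ for $\varphi\in\IA$, and \eqref{e.dyn} shows that $K$ extends $K_0$. Suppose that $\alpha,\beta\in\mathcal M(H)$ satisfy
\begin{equation}\label{e.ann}
 \alpha(\varphi)+\beta(K\varphi)=0
\end{equation}
for all $\varphi\in\IA$. We claim that \eqref{e.ann} then holds for all $\varphi\in D(K)$.

Put $\mu_t=\beta-\int_0^tP_s^*\alpha\,ds$. For $\varphi\in\IA$, \eqref{e.dyn} and \eqref{e.ann} give
\[
 \mu_t(K_0\varphi)=-\alpha(\varphi)-\alpha(P_t\varphi-\varphi)=-\alpha(P_t\varphi)=\frac d{dt}\mu_t(\varphi).
\]
So $\mu_t=P_t^*\beta$ by (i). In other words,
\[ \beta(P_t\varphi-\varphi)=-\int_0^t\alpha(P_s\varphi)\,ds,\qquad\varphi\in C_b(H). \]
For $\varphi\in D(K)$, divide by $t$ and let $t\to0$. This proves the claim.

Every continuous linear functional on $L^q(m)\times L^q(m)$ is given by a pair of finite measures. So (ii) follows from the claim and the Hahn--Banach theorem.

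In the setting of (iii), $P_t$ is a strongly continuous semigroup on $C_0(\Rset^d)$, because the coefficients are bounded. Its generator is a restriction of $K$ and extends $K_0|_{C_c^\infty}$. The space $\IA$ consists of the trigonometric polynomials. If \eqref{e.ann} holds on $C_c^\infty(\Rset^d)$, then it holds on $\IA$ by a cut-off argument, and hence on $D(K)$. Now apply the Hahn--Banach theorem in $C_0(\Rset^d)\times C_0(\Rset^d)$. \qed

\section{Proof of Theorem \ref{t.3}}

Replacing $\omega(r)$ by $\min(\omega(r),\sqrt r)$, we may assume that $\omega(r)\le\sqrt r$. We write the points of $\Rset^2$ as $(t,y)$, and we construct a field $F=(1,b(t,y))$ with modulus $C\omega$. Dividing $F$ by $C$ only changes the time scale.

The field will squeeze each third of a strip of trajectories in turn, and then do the same inside each squeezed strip. In the limit one can cross the strip along a rectifiable curve that follows the field forward and backward. No trajectory can cross it, because the three thirds are squeezed in the order $1,3,2$.

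\subsection{Construction of the vector field}

Choose $w_n>0$ with $w_0\le1$, $w_{n+1}\le w_n/4$ and
\[ \int_0^{w_n}\frac{dr}{\omega(r)}\le l_n^2,\qquad\text{where }l_n=9^{-n-1}. \]
Let $\zeta(s)=3s^2-2s^3$. Define $a_n$ on $[0,l_n]$ by
\[
 \int_{a_n(t)}^{w_n}\frac{dr}{\omega(r)}=\zeta(t/l_n)\int_{3w_{n+1}}^{w_n}\frac{dr}{\omega(r)}.
\]
It decreases from $w_n$ to $3w_{n+1}$, and its derivative vanishes at both ends. Extend it to $[0,3l_n]$ so that it is constant on $[l_n,2l_n]$ and $a_n(3l_n-t)=a_n(t)$. We have $|\zeta'|\le3/2$ and $|\zeta''|\le6$ on $[0,1]$, and $\omega'(a)\,\omega(a)\le\omega(a)^2/a\le1$. Hence
\begin{equation}\label{e.an}
 |a_n'|\le\omega(a_n),\qquad\operatorname{Lip}(a_n')\le7.
\end{equation}
For $0<a\le w_n$, let $\chi_{n,a}$ be the odd continuous function that is linear on $[0,a]$, affine on $[a,2w_n]$, equal to $1$ at $a$, and zero on $[2w_n,\infty)$. Then $|\partial_y\chi_{n,a}|\le1/a$ and $|\partial_a\chi_{n,a}|\le1/a$.

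To each finite word $v$ in the letters $1,2,3$, of length $|v|=n$, we attach three closed intervals: $I_v$, of length $9^{-n}$; $J_v=[c_v-w_n,c_v+w_n]$; and $\Lambda_v$. For the empty word, $I_\emptyset=[0,1]$, $c_\emptyset=0$ and $\Lambda_\emptyset=J_\emptyset$. Given those of $v$, we define those of $v1,v2,v3$ as follows.
\begin{itemize}
\item The three thirds of $I_v$ are called, from left to right, $S_{v1},S_{v3},S_{v2}$. The interval $I_{vi}$ is the middle third of $S_{vi}$.
\item The points $c_{vi}=c_v+\frac23(i-2)w_n$ are the centres of the three thirds of $J_v$.
\item $\Lambda_{v1},\Lambda_{v2},\Lambda_{v3}$ are the three thirds of $\Lambda_v$, from left to right.
\end{itemize}
For an interval $J$, we denote by $3J$ the concentric interval three times as long. For $t\in S_{vi}$ put
\[
 b_{vi}(t,y)=a'(t)\,\chi_{n,a(t)}(y-c_{vi}),\qquad a(t)=a_n(t-\min S_{vi}),
\]
and put $b_{vi}=0$ at all other times. This field is supported in $S_{vi}\times3J_v$ and vanishes for $t\in I_{vi}$. By \eqref{e.an} it is $8$-Lipschitz in $t$ and bounded by $\omega(w_n)$. By concavity,
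\[
 |b_{vi}(t,y)-b_{vi}(t,y')|\le2\omega(a)\min(1,|y-y'|/a)\le2\omega(|y-y'|).
\]

Set $b_0=0$, $b_n=\sum_{1\le|v|\le n}b_v$ and $b=\lim b_n$. At each time at most one summand is nonzero, so the convergence is uniform. It also follows that $b$ is bounded, is $8$-Lipschitz in $t$, and has modulus $2\omega$ in $y$. Thus $F=(1,b)$ has modulus $C\omega$. Each $b_n$ is Lipschitz, and $b$ has compact support.

The flow of $b_{vi}$ from time $\min S_{vi}$ to time $t\in S_{vi}$ is explicit. It maps $[c_{vi}-w_n,c_{vi}+w_n]$ affinely onto $[c_{vi}-a(t),c_{vi}+a(t)]$. It is the identity outside $[c_{vi}-2w_n,c_{vi}+2w_n]\subset3J_v$, and it is affine on the two remaining intervals. In particular, for $t\in I_{vi}$ it maps the $i$-th third of $J_v$ onto $J_{vi}$, and the triple of that third onto $3J_{vi}$. At time $\max S_{vi}$ it is the identity again.

\subsection{Uniqueness of the trajectories}

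Let $u_n(t,y)$ be the value at time $0$ of the solution of $\dot y=b_n(t,y)$ through $(t,y)$. Put
\[ E_n=\bigcup_{|v|=n}I_v\times3J_v. \]
These compact sets decrease, and the intervals $I_v$ with $|v|=n$ are disjoint. The description of the flows gives the following by induction.
\begin{itemize}
\item If $|v|=n$ and $t\in I_v$, then $u_n(t,\cdot)$ does not depend on $t$. It maps $3J_v$ affinely onto $3\Lambda_v$, and $J_v$ onto $\Lambda_v$.
\item $u_{n+1}=u_n$ outside $E_n$.
\end{itemize}
Each $u_k(t,\cdot)$ is increasing. So for $k\ge n=|v|$ the function $u_k$ maps $I_v\times3J_v$ into $3\Lambda_v$, an interval of length $6w_03^{-n}$. Hence $u_n$ converges uniformly to a continuous function $u$, and
\begin{equation}\label{e.u}
 u=u_n\ \text{ and }\ b=b_n\ \text{ outside }E_n,\qquad u(I_v\times3J_v)\subset3\Lambda_v.
\end{equation}
The function $u(t,\cdot)$ is nondecreasing. For every $n$ it agrees with the strictly increasing function $u_n(t,\cdot)$ outside an interval of length $6w_n$. So it is a homeomorphism of $\Rset$. Also $u(t,y)=y$ outside $E_0$.

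\begin{Lemma}\label{l.first}
The function $u$ is constant along every solution of $\dot y=b(t,y)$.
\end{Lemma}

\begin{proof}
Let $y(t)$ be a solution on a compact interval, and put $\lambda(t)=u(t,y(t))$. Let $Z$ be the closed set of times at which $(t,y(t))\in\bigcap_nE_n$. By \eqref{e.u}, $\lambda$ is locally constant off $Z$. So the set $\mathcal V$ of values taken off $Z$ is countable.

If $t\in Z$, there is for each $n$ a unique word $v^n$ of length $n$ with $t\in I_{v^n}$, and each of these words extends the previous one. By \eqref{e.u}, $\lambda(t)\in3\Lambda_{v^n}$ for all $n$. Since the intervals $\Lambda_{v^n}$ are nested and shrink to a point, $\lambda(t)\in\Lambda_{v^n}$ for all $n$.

Suppose that $\lambda$ is not constant. Its range is a nondegenerate interval contained in $\Lambda_\emptyset\cup\mathcal V$, hence in $\Lambda_\emptyset$. So the range contains some $\Lambda_v$. For $i=1,2,3$ choose $\lambda_i\notin\mathcal V$ in the interior of $\Lambda_{vi}$. By the previous paragraph, $\lambda$ takes the value $\lambda_i$ only at times in $I_{vi}$. But $\lambda_1<\lambda_2<\lambda_3$, so $\lambda$ takes the value $\lambda_2$ at a time between a point of $I_{v1}$ and a point of $I_{v3}$. This is impossible, because $I_{v2}$ lies to the right of both intervals.
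\end{proof}

By Peano's theorem and Lemma \ref{l.first}, the trajectories of $F$ are exactly the curves
\[ \Gamma(t,\lambda)=\big(t,\,u(t,\cdot)^{-1}(\lambda)\big),\qquad\lambda\in\Rset. \]
Uniqueness implies continuous dependence on the initial point, so they form a flow of homeomorphisms $\Phi_s$. This proves (i).

\subsection{A nonzero solution of the measure equation}

Let $t_v=\min I_v$, and let $\lambda_v^-<\lambda_v^+$ be the endpoints of $\Lambda_v$. If $|v|=n$, then $u(t_v,\cdot)=u_n(t_v,\cdot)$. Hence $\Gamma(t_v,\lambda_v^\pm)=(t_v,c_v\pm w_n)$. Define
\[
 \nu=-\sum_v\sum_{i=1}^3\int_{t_v}^{t_{vi}}\big(\delta_{\Gamma(t,\lambda_{vi}^+)}-\delta_{\Gamma(t,\lambda_{vi}^-)}\big)\,dt.
\]
This is a finite signed measure, since $\|\nu\|_{TV}\le\sum_n6\cdot3^n9^{-n}=9$.

Let $\varphi$ be bounded and $C^1$, with bounded gradient. Here $K_0\varphi=\langle F,D\varphi\rangle$ is the derivative of $\varphi$ along the trajectories. Put
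\[ d_v=\varphi(\Gamma(t_v,\lambda_v^+))-\varphi(\Gamma(t_v,\lambda_v^-)). \]
Split this difference according to the three thirds of $\Lambda_v$, and follow the trajectories from $t_v$ to $t_{vi}$:
\[
 d_v=\sum_{i=1}^3d_{vi}-\sum_{i=1}^3\int_{t_v}^{t_{vi}}\big(K_0\varphi(\Gamma(t,\lambda_{vi}^+))-K_0\varphi(\Gamma(t,\lambda_{vi}^-))\big)\,dt.
\]
We iterate this identity, starting from the empty word. Since $\sum_{|v|=n}|d_v|\le2\cdot3^nw_n\|D\varphi\|_0\to0$, we obtain
\begin{equation}\label{e.nu}
 \nu(K_0\varphi)=\varphi(x^+)-\varphi(x^-),\qquad x^\pm=(0,\pm w_0).
\end{equation}

Now put
\[ \bar\mu_s=\nu+\int_0^s\big(\delta_{\Phi_r(x^+)}-\delta_{\Phi_r(x^-)}\big)\,dr. \]
By \eqref{e.nu},
\[ \bar\mu_s(K_0\varphi)=\varphi(\Phi_s(x^+))-\varphi(\Phi_s(x^-))=\frac d{ds}\bar\mu_s(\varphi). \]
So $\bar\mu_s$ is a solution with initial datum $\nu$, and so is the image measure $(\Phi_s)_\#\nu$. Their difference $\mu_s$ has initial datum $0$, and $\|\mu_s\|_{TV}\le18+2s$. The function $\bar u=\arctan u$ belongs to $C_b(\Rset^2)$ and is invariant under the flow. Therefore
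\[ \mu_s(\bar u)=s\big(\bar u(x^+)-\bar u(x^-)\big)=2s\arctan w_0\ne0\qquad(s>0). \]
This proves (ii).

Finally, $P_s\varphi=\varphi\circ\Phi_s$ acts on $C_b(\Rset^2)$, because $\Phi_s$ is a translation outside a compact set. We have $\bar u\in D(K)$ and $K\bar u=0$. The identity \eqref{e.nu} is preserved by graph convergence in $L^1(|\nu|+\delta_{x^+}+\delta_{x^-})$, and also by iterated bounded pointwise limits. It holds on $\IA$ and fails for $\bar u$. This proves (iii). \qed

\begin{Remark}\label{r.G}{\em
The optimality of Hypothesis \ref{h.1}(iii) follows from an example of Yamada and Watanabe \cite{YW}. Let $\int_0^1dr/\omega(r)<\infty$, $H=\Rset^3$ and $A=Q=F=0$. Take $G(x)=g(|x|)I$ with $g(r)=3^{-1/2}\min(\sqrt{r\omega(r)},1)$. Since $g$ is concave, $G$ satisfies the inequality in (iii). For a Brownian motion $\xi$ started at $0$,
\[ \EE\int_0^1g(|\xi_s|)^{-2}ds\le C+C\int_0^1\frac{dr}{\omega(r)}<\infty. \]
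So a time change of $\xi$ is a nonzero weak solution of \eqref{e.sde} started at $0$. Its laws and the constant family $\delta_0$ are two different solutions of the measure equation.}
\end{Remark}

\begin{thebibliography}{99}
\bibitem{AB} L. Ambrosio and P. Bernard, \emph{Uniqueness of signed measures solving the continuity equation for Osgood vector fields}, Rend. Lincei Mat. Appl. \textbf{19} (2008); arXiv:0807.1592.
\bibitem{Ber} P. Bernard, \emph{Lasry--Lions regularization and a lemma of Ilmanen}, Rend. Semin. Mat. Univ. Padova \textbf{124} (2010).
\bibitem{BDR} V. I. Bogachev, G. Da Prato and M. R\"ockner, \emph{Uniqueness for solutions of Fokker--Planck equations on infinite dimensional spaces}, Comm. Partial Differential Equations \textbf{36} (2011), 925--939.
\bibitem{BDRS} V. I. Bogachev, G. Da Prato, M. R\"ockner and S. V. Shaposhnikov, \emph{An analytic approach to infinite-dimensional continuity and Fokker--Planck--Kolmogorov equations}, arXiv:1305.7348.
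\bibitem{BG} P. Bonicatto and N. A. Gusev, \emph{Non-uniqueness of signed measure-valued solutions to the continuity equation in presence of a unique flow}, arXiv:1809.10216.
\bibitem{BJ} F. Bouchut and F. James, \emph{One-dimensional transport equations with discontinuous coefficients}, Nonlinear Anal. \textbf{32} (1998).
\bibitem{CK} R. Colombo and A. Kumar, \emph{Sharpness of the Osgood criterion for the continuity equation with divergence-free vector fields}, arXiv:2601.12096.
\bibitem{CS} R. Colombo and M. Sorella, \emph{On the optimal uniqueness of signed solutions for the continuity equation with Sobolev velocity fields}, arXiv:2612.02149.
\bibitem{DPZ} G. Da Prato and J. Zabczyk, \emph{Stochastic equations in infinite dimensions}, 2nd ed., Cambridge University Press, 2014.
\bibitem{EK} S. N. Ethier and T. G. Kurtz, \emph{Markov processes: characterization and convergence}, Wiley, 1986.
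\bibitem{GNR} B. Goldys, M. Nendel and M. R\"ockner, \emph{Operator semigroups in the mixed topology and the infinitesimal description of Markov processes}, arXiv:2204.07484.
\bibitem{Gub} M. Gubinelli, \emph{Controlling rough paths}, J. Funct. Anal. \textbf{216} (2004).
\bibitem{LL} J.-M. Lasry and P.-L. Lions, \emph{A remark on regularization in Hilbert spaces}, Israel J. Math. \textbf{55} (1986).
\bibitem{M1} L. Manca, \emph{Kolmogorov equations for measures}, arXiv:math/0703654.
\bibitem{M2} L. Manca, \emph{Measure-valued equations for Kolmogorov operators with unbounded coefficients}, arXiv:0707.3233.
\bibitem{Seis} C. Seis, \emph{A quantitative theory for the continuity equation}, arXiv:1602.02931.
\bibitem{Vil} C. Villani, \emph{Optimal transport: old and new}, Springer, 2009.
\bibitem{YW} T. Yamada and S. Watanabe, \emph{On the uniqueness of solutions of stochastic differential equations}, I and II, J. Math. Kyoto Univ. \textbf{11} (1971).
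\end{thebibliography}

\end{document}
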